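\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hp}{\hat p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Thermalization and isotropization for the massless Einstein--Boltzmann
system and for Bjorken flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an anisotropically expanding gas of massless particles with a scale
invariant cross section. For the Einstein--Boltzmann system of Bianchi type I
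without cosmological constant, we prove that global weak solutions exist and
that each of them converges to the isotropic radiation universe in thermal
equilibrium. For Bjorken flow, we prove that every weak solution thermalizes,
and we determine the temperature up to the viscous correction. The data may be
arbitrarily far from equilibrium and the coupling may be arbitrarily weak. The
proof follows the collision dominated analysis of homoenergetic solutions. Its
perturbative step is replaced by an entropy production estimate, which is
related to the sharp Strichartz inequality for the wave equation.

\medskip\noindent\textbf{Keywords.} Einstein--Boltzmann system, Bjorken flow,
Homoenergetic solutions, Thermalization, Entropy production

\noindent\textbf{Mathematical Subject Classification:} 35Q20, 35Q76, 82C40, 83F05
\end{abstract}

\tableofcontents

\section{Introduction}
A dilute gas of massless particles obeys the relativistic Boltzmann equation
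\begin{equation}\label{eq:boltz}
\partial_tf+\frac{p}{|p|}\cdot\nabla_xf=\frac{\kappa}{|p|}\,C(f),
\end{equation}
where $f\ge0$, $p\in\R^3$ is the momentum and $\kappa>0$ is a coupling constant.
We write $\hp=(|p|,p)$. Products of four-vectors are taken in the Minkowski
metric of signature $(+,-,-,-)$, we set $\xi^2=\xi\cdot\xi$, and $\Gamma$ is the
open forward cone. The measure $d\omega=dp/|p|$ is Lorentz invariant.

A collision preserves $P=\hp+\hp_*=\hp'+\hp'_*$. In the rest frame of $P$ the
outgoing pair is determined by a direction. We denote by $\av{\cdot}$ the uniform
average over this direction, and by $\theta$ the scattering angle. With
$F=f(p)f(p_*)$ and $F'=f(p')f(p'_*)$, the collision operator is
\[
C(f)(p)=\int_{\R^3}\av{b(\cos\theta)(F'-F)}\,d\omega_* .
\]
The cross section is proportional to $\kappa\, b(\cos\theta)/P^2$, which is the
general form of a cross section containing no length scale. The case $b\equiv1$
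is massless $\phi^4$ theory with classical statistics \cite{DN}. The equilibria
are the J\"uttner distributions $c\,e^{-y\cdot\hp}$ with $y\in\Gamma$. See
\cite{CK} for the general theory.

In this paper we ask whether a gas which expands at different rates in different
directions reaches equilibrium. We show that it does so in the two standard
settings described next.

\subsection{Homogeneous expanding solutions}
Consider a spatially homogeneous gas in a spacetime with flat slices. In a Fermi
propagated orthonormal frame it satisfies
\begin{equation}\label{eq:main}
\partial_tf-L_tp\cdot\nabla_pf=\frac{\kappa}{|p|}\,C(f).
\end{equation}
The symmetric matrix $L_t=H_tI+\sigma_t$, with $\tr\sigma_t=0$, contains the mean
expansion rate $H$ and the shear $\sigma$. Equation \eqref{eq:main} is the
relativistic counterpart of the equation for homoenergetic solutions. We put
\[
n=\int f\,dp,\qquad e=\int|p|f\,dp,\qquad Z(p)=p\otimes p-\tfrac13|p|^2I .
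\]
\begin{enumerate}
\item[(i)] \emph{Bianchi I cosmologies.} The gas is the source of the
gravitational field. In units with $8\pi G=1$, the Einstein equations for an
expanding universe reduce to (see \cite{WE})
\begin{equation}\label{eq:einstein}
3H^2=e+\tfrac12|\sigma|^2,\quad H>0,\qquad
\dot\sigma=-3H\sigma+\int Zf\,d\omega,\qquad \int pf\,dp=0 .
\end{equation}
\item[(ii)] \emph{Bjorken flow.} Solutions of \eqref{eq:boltz} that are invariant
under transverse translations and longitudinal boosts \cite{Bjo} solve
\eqref{eq:main} in the proper time $\tau=\tau_0+t$, $\tau_0>0$, with
\begin{equation}\label{eq:bjorken}
L=\operatorname{diag}(0,0,1/\tau).
\end{equation}
\end{enumerate}

The effect of collisions on the anisotropy of the universe in (i) is a question
going back to Misner \cite{Mis}. Rigorous late time results for the
Einstein--Boltzmann system concern small data near the Einstein--de Sitter
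solution \cite{LN1} or a positive cosmological constant \cite{LN2}. In those
regimes collisions become negligible. For massless particles, solutions
emerging from an isotropic singularity are constructed in \cite{LNST}, and the
collisionless late time behavior is studied in \cite{LNT}.

Problem (ii) is the basic kinetic model of a heavy ion collision. Thermalization
and the approach to a hydrodynamic attractor have been investigated through
scaling arguments \cite{BMSS}, relaxation time models \cite{Bay,dBD}, truncated
equations \cite{HS,RBD} and numerical simulation \cite{EGJMW}. To our knowledge,
convergence to equilibrium for the full collision operator considered here has
not been proved in either setting.

For nonrelativistic homoenergetic solutions, James, Nota and Vel\'azquez
\cite{JNV} identified a regime in which collisions dominate the drift, and they
computed the temperature from a Hilbert-type expansion. Kepka \cite{Kep} proved
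these asymptotics for hard potentials and hot data close to a Maxwellian. See
also \cite{DL}, and \cite{CGN} for the Landau equation. We carry the scheme of
\cite{Kep} over to \eqref{eq:main}, and we close it without a smallness
assumption.

\subsection{Rescaling and Hilbert-type expansion}
\paragraph{Rescaling.} Assume $H>0$ and $\int pf\,dp=0$. We introduce the scale
factor $a=\exp\int_0^tH$, the new time $s=\log a$, the temperature $T=e/(3n)$ and
\[
g_s(p)=\frac{T^3}{n}f_t(Tp),\qquad \Sigma=\frac{\sigma}{H},\qquad
Y=\int Zg\,d\omega .
\]
Then $n=n_0a^{-3}$, and
\begin{equation}\label{eq:norm}
\int g\,dp=1,\qquad\int pg\,dp=0,\qquad\int|p|g\,dp=3 .
\end{equation}
The equilibrium with these moments is $J=e^{-|p|}/(8\pi)$. Equation
\eqref{eq:main} becomes
\begin{equation}\label{eq:model}
\partial_sg=\operatorname{div}\big((\Sigma-\alpha)p\,g\big)+\frac{\eta}{|p|}C(g),
\qquad \alpha=\frac13\Sigma:Y,\qquad \eta=\frac{\kappa n}{T^2H},
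\end{equation}
and the temperature satisfies
\begin{equation}\label{eq:temp}
\frac{d}{ds}\log(aT)=-\alpha .
\end{equation}
As in \cite{Kep}, $\alpha$ is the Lagrange multiplier for the energy constraint.
The strength $\eta$ of the collisions depends on the solution.

\paragraph{Hilbert-type expansion.} Suppose that $\eta\to\infty$. Inserting
$g=J+\bar J+\dots$ in \eqref{eq:model} gives formally
\begin{equation}\label{eq:hilbert}
\bar J=-\frac6\eta\,(p\cdot\Sigma p)J,\qquad Y\approx-\frac{48}{\eta}\Sigma,
\qquad\alpha\approx-\frac{16|\Sigma|^2}{\eta}.
\end{equation}
The middle relation is Newton's law with shear viscosity $24T^3/\kappa$, in
agreement with the formal computation in \cite{RBD}. If $1/\eta$ is integrable,
\eqref{eq:temp} shows that $aT$ converges. This yields $\eta\approx a$ in case (i)
and $\eta\approx a^2$ in case (ii), so the ansatz is consistent.

\paragraph{Physical interpretation.} Expansion dilutes the gas, but it also cools
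it, and the cross section grows like $T^{-2}$. Two things could prevent
collisions from winning. First, the gas might not cool. In Bjorken flow it does
work only through the longitudinal pressure, which free streaming destroys.
Second, a particle with $|p|\gg\eta$ hardly collides, so that energetic
particles could escape from the bulk. We will exclude both possibilities.

\subsection{Main results}
\paragraph{Notation.} We write $M_k=\int|p|^kf\,dp$, $m=M_{-1}$ and
$N=\int pf\,d\omega$, and we use the same symbols for $g$. The total energy of a
pair is $E=|p|+|p_*|$. Norms $\|\cdot\|$ are $L^2$ norms with respect to $\omega$
or its tensor powers. We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if in
addition $B\lesssim A$. Constants may depend on $b$, $\kappa$ and the solution,
but not on time.

\paragraph{Assumptions on the kernel.} We assume $b\ge b_0>0$ and
$b_1:=\av{b}<\infty$. After changing $\kappa$ we may suppose
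\begin{equation}\label{eq:b}
\tfrac32\av{b\sin^2\theta}=1,
\end{equation}
which holds for $b\equiv1$.

\paragraph{Results for expanding solutions.} We call $f_0\ge0$ \emph{admissible}
if it is not zero, $M_k(f_0)<\infty$ for all $k\geq0$,
$\int f_0|\log f_0|\,dp<\infty$ and $\int pf_0\,dp=0$. We work with H-solutions.
These are weak solutions satisfying the entropy inequality, see
Definition~\ref{def:sol}.

\begin{thm}\label{thm:einstein}
Let $\kappa>0$, let $f_0$ be admissible, and let $\sigma_0$ be any symmetric
trace-free matrix. Then the system \eqref{eq:main}, \eqref{eq:einstein} has a
global H-solution with these data. For every such solution,
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\int(1+|p|)^k\,\Big|\frac{T^3}{n}f_t(Tp)-J(p)\Big|\,dp=0
\qquad\text{for all }k\geq0 .
\end{equation}
Moreover, there are $a_\infty,T_\infty>0$ and a matrix $\sigma_\infty$ such that,
as $t\to\infty$,
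\begin{equation}\label{eq:tolman}
tH\to\frac12,\qquad \frac{a}{\sqrt t}\to a_\infty,\qquad aT\to T_\infty,\qquad
a^3\sigma\to\sigma_\infty .
\end{equation}
\end{thm}

For Bjorken flow we also identify the first order term \eqref{eq:hilbert}. Let
$P_L=\int p_3^2f\,d\omega$ and $P_T=(e-P_L)/2$ be the longitudinal and transverse
pressures.

\begin{thm}\label{thm:bjorken}
Let $\kappa>0$ and let $f_0$ be admissible. Then \eqref{eq:main},
\eqref{eq:bjorken} has a global H-solution with datum $f_0$. Every such solution
satisfies \eqref{eq:conv}, and there is $\Theta>0$ such that
\begin{equation}\label{eq:Tbj}
T(\tau)=\Theta\,\tau^{-1/3}\Big(1-\frac{16\,\Theta^2}{\kappa n_0\tau_0}\,
\tau^{-2/3}+o(\tau^{-2/3})\Big)\qquad\text{as }\tau\to\infty.
\end{equation}
Furthermore, for every $\vartheta>1$,
\begin{equation}\label{eq:Pbj}
\lim_{\tau\to\infty}\frac1{\log\vartheta}\int_\tau^{\vartheta\tau}
\frac{P_T-P_L}{T^3}\,d\tau'=\frac{48}{\kappa}.
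\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item[(i)] No reflection or rotation symmetry of $f_0$ is required. In
Theorem~\ref{thm:einstein} the condition $\int pf_0\,dp=0$ is the momentum
constraint, and the data may be arbitrarily close to a Kasner vacuum.
\item[(ii)] By \eqref{eq:tolman} we have $\Sigma=O(t^{-1/2})$, as for a perfect
radiation fluid. Without collisions, the linearized equations give damped
oscillations of size $t^{-1/4}$, cf.\ \cite{LNT}.
\item[(iii)] The limit in \eqref{eq:Pbj} does not depend on the data. Thus every
solution reaches the Navier--Stokes attractor, in the sense of averages over
arbitrarily short intervals of $\log\tau$.
\item[(iv)] We do not prove uniqueness, which is why the theorems are stated for
all H-solutions. We also give no pointwise rate in \eqref{eq:conv}, only the
integrated rate \eqref{eq:meansq}. Quantum statistics and non-cutoff kernels are
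not treated.
\end{enumerate}
\end{rem}

Section~\ref{sec:exist} collects properties of the collision operator and
constructs solutions. In Section~\ref{sec:model} we analyze \eqref{eq:model}
under structural assumptions on $\Sigma$ and $\eta$. In Section~\ref{sec:appl} we
verify these assumptions and deduce the two theorems.

\section{Existence of homogeneous expanding solutions}\label{sec:exist}
For a test function $\varphi$ let
$\Delta\varphi=\varphi'+\varphi'_*-\varphi-\varphi_*$, and define
\[
\cC_f[\varphi]=\frac12\iint\av{b\,\Delta\varphi}F\,d\omega\,d\omega_*,\qquad
D(f)=\frac14\iint\av{b\,(F-F')\log\frac F{F'}}d\omega\,d\omega_* .
\]
Let $\Pi F=\av{F'}$. The operator $\Pi$ is the orthogonal projection in
$L^2(\omega\otimes\omega)$ onto the functions of $P$. A Lorentz boost shows that,
under $\av{\cdot}$,
\begin{equation}\label{eq:unif}
|p'|=\zeta E,\quad\text{with $\zeta$ uniform on a subinterval of $[0,1]$ centered
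at $1/2$.}
\end{equation}

\begin{lem}\label{lem:coll}
Let $f\geq0$ have $m<\infty$ and finite moments of all positive orders.
\begin{enumerate}
\item[(i)] We have
\begin{align*}
\cC_f[|p|^2]&=-\tfrac13me+\tfrac12n^2+\tfrac16|N|^2,\qquad
\cC_f[|p|p]=-\tfrac m3\textstyle\int pf\,dp+\tfrac23nN,\\
\cC_f[p\otimes p]&=-\tfrac m3\textstyle\int p\otimes p\,f\,d\omega
+\tfrac23N\otimes N+\tfrac16(n^2-|N|^2)I .
\end{align*}
\item[(ii)] If $\varphi=\varphi(|p|)$ is positive for $p\neq0$ and
$3\le r\,\partial_r\varphi/\varphi\le K$, then
\[
\cC_f[\varphi]\le-\frac{b_0}2\,m\int\frac{\varphi}{|p|}f\,dp
+2^Kb_1\,n\int\frac{\varphi}{|p|^2}f\,dp .
\]
\item[(iii)] We have
\[
D(f)\ge\frac{b_0}4\iint(F-\Pi F)\log\frac F{\Pi F}\,d\omega\,d\omega_*
\ge b_0\|(1-\Pi)\sqrt F\|^2 .
\]
If $|\varphi|\le|p|^j$ with $j\in\{1,2\}$, then
$|\cC_f[\varphi]|\lesssim(mM_{2j-1}D(f))^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
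(i) Write $\hp=P/2+k$ and $\hp'=P/2+k'$. For a quadratic form $\varphi$ on $\R^4$
we have $\Delta\varphi=2\varphi(k')-2\varphi(k)$. In the rest frame of $P$, the
vectors $k,k'$ are spatial and have the same length, so only the spherical
harmonic of degree two in $\varphi$ contributes. By the Funk--Hecke formula and
\eqref{eq:b}, $\av{b\,\Delta\varphi}=\av{\Delta\varphi}$. In the same frame one
checks that
\[
\av{(\xi\cdot\hp')^2}=\tfrac13(\xi\cdot P)^2-\tfrac1{12}\xi^2P^2 .
\]
With $\hat N=(n,N)$, integration against $F$ gives
\[
\cC_f[(\xi\cdot\hp)^2]=-\frac m3\int(\xi\cdot\hp)^2f\,d\omega
+\frac23(\xi\cdot\hat N)^2-\frac16\xi^2\hat N^2 .
\]
The three identities are the components of this one.

(ii) This is a Povzner estimate. We have
$\varphi'+\varphi'_*\le(\zeta^3+(1-\zeta)^3)\varphi(E)\le\varphi(E)$, and
$\av{\zeta^3+(1-\zeta)^3}\le1/2$ by \eqref{eq:unif}. Splitting $b=b_0+(b-b_0)$,
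we get $\av{b(\varphi'+\varphi'_*)}\le(b_1-b_0/2)\varphi(E)$. It remains to insert
\[
\varphi(E)\le\varphi+\varphi_*
+2^K\Big(\varphi\frac{|p_*|}{|p|}+\varphi_*\frac{|p|}{|p_*|}\Big),
\]
which follows from $(1+x)^K\le1+2^Kx$ on $[0,1]$.

(iii) The first inequality is Jensen's. The second follows from
$(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, since $\sqrt{\Pi F}$ is a function of
$P$. Finally,
$\cC_f[\varphi]=\frac12\iint\av{b(\varphi+\varphi_*)(F'-F)}d\omega\,d\omega_*$.
We factor $F'-F=(\sqrt{F'}-\sqrt F)(\sqrt{F'}+\sqrt F)$, apply the
Cauchy--Schwarz inequality and use
$\iint E^{2j}F\,d\omega\,d\omega_*\lesssim mM_{2j-1}$.
\end{proof}

By a test function we mean a continuous function $\varphi(t,p)$ which is $C^1$
for $p\neq0$ and grows at most polynomially in $p$, together with its first
derivatives. Such a function satisfies
\begin{equation}\label{eq:Dphi}
|\Delta\varphi|\lesssim E(1+E)^k\quad\text{for some }k,
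\end{equation}
so $\cC_f[\varphi]$ is integrable in time whenever $m$ is. The name in the next
definition is borrowed from \cite{Vil}.

\begin{defi}\label{def:sol}
Let $L$ be continuous. A function $f\ge0$ is an \emph{H-solution} of
\eqref{eq:main} if $M_k\in L^\infty_{\rm loc}([0,\infty))$ for all $k\ge0$,
$m\in L^1_{\rm loc}([0,\infty))$, and for all $t\geq0$ and all test functions
\begin{gather}
\Big[\int\varphi f\,dp\Big]_0^t=\int_0^t\Big(\int(\partial_t\varphi
-Lp\cdot\nabla\varphi-\varphi\tr L)f\,dp+\kappa\,\cC_f[\varphi]\Big)dt',
\label{eq:weak}\\
\Big[\frac1n\int f\log f\,dp\Big]_0^t+\int_0^t\frac\kappa nD(f)\,dt'\le0 .
\label{eq:entropy}
\end{gather}
For the coupled system we require in addition that $\sigma$ is $C^1$ and that
\eqref{eq:einstein} holds.
\end{defi}

Taking $\varphi=1,\,p,\,|p|$ shows that $n=n_0a^{-3}$, that the total momentum
stays zero, and that $\dot e=-4He-\sigma:\int Zf\,d\omega$. The last integral is
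continuous in time, because $Z/|p|$ is a test function. For the coupled system,
differentiation of the first equation in \eqref{eq:einstein} then gives the
remaining Einstein equation
\begin{equation}\label{eq:ray}
\dot H=-3H^2+e/3\le-2H^2 .
\end{equation}

\begin{pro}\label{pro:exist}
For admissible $f_0$, both problems (i) and (ii) have a global H-solution.
\end{pro}

\begin{proof}
\emph{Step 1: Approximation.} Let first $L$ be given, bounded and continuous, and
let $\dot A=-LA$, $A_0=I$. For small $\varepsilon>0$ put
$w=1+\varepsilon/|A^{-1}p|$ and solve
\[
w\,(\partial_tf-Lp\cdot\nabla f)=\frac\kappa{|p|}C(f),\qquad
f|_{t=0}=f_0\mathbf 1_{\{|p|>\sqrt\varepsilon\}} .
\]
In the variable $q=A^{-1}p$ this is an ordinary differential equation in
$L^1(w(1+|q|)^kdq)$. Its right-hand side is a bounded quadratic map, since
$m\lesssim\varepsilon^{-1}\int wf\,dp$. As for cutoff Maxwell molecules
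\cite{Ark}, there is a unique global nonnegative solution $f=f^\varepsilon$.

The weight $w$ is constant along the drift. Hence \eqref{eq:weak} and
\eqref{eq:entropy} hold with $w\,dp$ in place of $dp$, also in the definition of
$n$. To justify the entropy inequality at fixed $\varepsilon$, restrict the
collisions to momenta of length in $[1/R,R]$, divide $F'-F$ by $1+(F+F')/R$, and
take data bounded above and below on that shell. The H-theorem is then a direct
computation. One lets $R\to\infty$, using stability in $L^1$ and lower
semicontinuity.

\emph{Step 2: Uniform bounds.} Fix an interval $[0,t_1]$. Gronwall's lemma gives
$\int wf\,dp\approx1$ and $\int|p|wf\,dp\approx1$. Thus $e\approx1$ for small
$\varepsilon$. Lemma~\ref{lem:coll}(ii) bounds all $M_k$ with $k\geq3$, and the
first identity in Lemma~\ref{lem:coll}(i) bounds $\int_0^{t_1}m\,dt$. The entropy
inequality then bounds $\int f|\log f|\,dp$ and $\int_0^{t_1}D\,dt$.

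We also need to control $m_\delta=\int_{|p|<\delta}f\,d\omega$. Since
$e\le r_0n+(M_3\int_{|p|>r_0}f\,d\omega)^{1/2}$, there is $r_0>0$ with
$\int_{|p|>r_0}f\,d\omega\gtrsim1$. Let
$\mathcal A=\{|p|<\delta,\ |p_*|>r_0\}$ with $\delta\le r_0/2$. By
\eqref{eq:unif}, $\Pi\mathbf 1_{\mathcal A}\le(\delta/r_0)\mathbf 1_{\{E>r_0\}}$.
Therefore $\iint_{\mathcal A}\Pi F\,d\omega\,d\omega_*\lesssim\delta m$. For
$R\ge2$ we have pointwise
\[
F\le R\,\Pi F+\frac2{\log R}(F-\Pi F)\log\frac F{\Pi F}.
\]
We integrate over $\mathcal A$ and over time, with $R=\delta^{-1/2}$, and obtain
\begin{equation}\label{eq:soft}
\int_0^{t_1}m_\delta\,dt\lesssim\delta^{1/2}+\frac1{|\log\delta|}.
\end{equation}
As $m\le m_\delta+n/\delta$, the functions $m(f^\varepsilon)$ are uniformly
integrable in time.

\emph{Step 3: Passage to the limit.} By \eqref{eq:Dphi}, the functions
$t\mapsto\int\varphi wf^\varepsilon\,dp$ are equicontinuous. If $\varphi$ vanishes
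at $p=0$, dropping $w$ changes them by $O(\varepsilon)$. By the Dunford--Pettis
theorem, along a subsequence, $f^\varepsilon_t\rightharpoonup f_t$ weakly in $L^1$
for every $t$, and $f$ is weakly continuous in time. The same convergence holds
with polynomial weights and for the products $F^\varepsilon_t$.

Hence the part of $\cC_{f^\varepsilon}[\varphi]$ with $|p|,|p_*|\ge\delta$
converges. By \eqref{eq:Dphi}, the remaining part is bounded by
$Cm_\delta+Cm\int_{|p|<\delta}f^\varepsilon\,dp$. Its time integral is uniformly
small, by \eqref{eq:soft} and the entropy bound. The terms containing $w-1$ are
$O(\varepsilon(1+m))$. This proves \eqref{eq:weak} for almost every $t$, and by
weak continuity for every $t$. Inequality \eqref{eq:entropy} follows from
convexity and Fatou's lemma, since
$\int(w-1)f^\varepsilon\log f^\varepsilon\,dp\ge-C\varepsilon$. This settles
problem (ii).

\emph{Step 4: The coupled system.} Define $H^\varepsilon,\sigma^\varepsilon$ by the
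first two equations in \eqref{eq:einstein}, with the moments of $f^\varepsilon$
evaluated at time $\max(t-\varepsilon,0)$. Let $L^\varepsilon$ be the radial
projection of $H^\varepsilon I+\sigma^\varepsilon$ onto the ball of radius
$3H_0+1$. Step 1 can be carried out successively on intervals of length
$\varepsilon$, and Step 2 is unchanged. The moments in \eqref{eq:einstein}
converge locally uniformly. Along a subsequence, so do $\sigma^\varepsilon$ and
$L^\varepsilon$, and Step 3 applies. As long as the projection is inactive for the
limit, \eqref{eq:ray} holds and $|L|\le3H\le3H_0$. By continuity it is never
active.
\end{proof}

\section{Collision dominated behavior for a model equation}\label{sec:model}
Let $f$ be an H-solution with admissible datum, and assume that $H>0$ and
$\int_0^\infty H\,dt=\infty$. In this section we regard $\Sigma$ and $\eta$ in
\eqref{eq:model} as given functions of $s\in[0,\infty)$. We write $D=D(g_s)$ and
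$\cC=\cC_{g_s}$. The weak formulation \eqref{eq:weak} becomes
\begin{equation}\label{eq:weakg}
\frac d{ds}\int\varphi g\,dp=\int\big(\partial_s\varphi-(\Sigma-\alpha)p\cdot
\nabla\varphi\big)g\,dp+\eta\,\cC[\varphi].
\end{equation}
Next, $\int g\log g\,dp=n^{-1}\int f\log f\,dp+\log(T^3/n)$, and $J$ minimizes the
left-hand side under \eqref{eq:norm}. Thus \eqref{eq:entropy} and
\eqref{eq:temp} give
\begin{equation}\label{eq:entg}
\int_0^s\eta D\le C-3\int_0^s\alpha .
\end{equation}
The largest factor by which the drift can stretch a momentum is at most
\[
\lambda(s)=\exp\int_0^s(\alpha-\Sigma_{\min}),
\]
where $\Sigma_{\min}$ is the least eigenvalue of $\Sigma$. Note that $3\alpha$ is
the integral of $p\cdot\Sigma p/|p|$ against $g$. Hence $\alpha\ge\Sigma_{\min}$,
and $\lambda$ is nondecreasing.

\begin{thm}\label{thm:model}
Suppose that the following structural assumptions hold.
\begin{enumerate}
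\item[(I)] The matrix $\Sigma$ is bounded, and $\eta$ is $C^1$ with
$|\eta'|\lesssim\eta$.
\item[(II)] For some $\delta\in(0,1)$ we have
$\lambda(s)\lesssim\eta(s)^{1-\delta}$ and
$\sup_{[0,s]}\eta\lesssim\eta(s)^{1/\delta}$.
\end{enumerate}
Then $\sup_sM_k(g_s)<\infty$ for every $k\ge0$, and
\begin{equation}\label{eq:basic}
\int_0^s(\eta D+|Y|)\lesssim1+\int_0^s\frac1\eta .
\end{equation}
Suppose in addition that $\int_0^\infty\eta^{-1}ds<\infty$. Then $aT$ has a
positive limit, \eqref{eq:conv} holds, and
\begin{equation}\label{eq:meansq}
\int_0^\infty\eta\,\|\sqrt{g_s}-\sqrt J\|^2\,ds<\infty .
\end{equation}
Finally, $z=\int Zg\,dp$ tends to zero, and
\begin{equation}\label{eq:newton}
\eta Y=-48\,\Sigma-6z'+o(1)|\Sigma|+r,\qquad r\in L^1(0,\infty).
\end{equation}
\end{thm}

\begin{rem}
Assumption (II) says that collisions reach high energies faster than the drift
can move particles there. It implies $\eta\gtrsim1$, but it does not require
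$\eta$ to be large. Identity \eqref{eq:newton} is the rigorous form of
\eqref{eq:hilbert}.
\end{rem}

\subsection{Collision-dominated analysis}
\paragraph{Strategy.} We first bound the moments of $g$. We then show that $D$
controls the square of the stress $Y$. By \eqref{eq:entg} this gives
\eqref{eq:basic}. Finally, we show that $D$ controls the squared distance to $J$.
The errors which are quadratic in $g-J$ are therefore integrable in time, however
large they are initially.

\subsubsection{Estimates on the moments}
\begin{lem}\label{lem:moments}
Under (I) and (II), $\sup_sM_k(g_s)<\infty$ for all $k\geq0$.
\end{lem}

\begin{proof}
Let $k\ge3$ and $s_1>0$. Let $j\ge2$ be chosen below, and put $K=k+j$,
$c_0=b_0/12$, $\lambda_1=\lambda(s_1)$ and $\eta_1=\eta(s_1)$. On $[0,s_1]$ we use
the radial test function
\[
\varphi(s,r)=\Big(\frac{\lambda_1r}{\lambda(s)}\Big)^k
\Big(1+\frac{c_0\lambda(s)B(s)}{jr}\Big)^{-j},\qquad
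B(s)=\int_s^{s_1}\frac\eta\lambda .
\]
It satisfies $k\le r\partial_r\varphi/\varphi\le K$ and $\varphi(s_1,r)=r^k$.
Differentiating in $s$ at fixed $r/\lambda$, we find
\[
\partial_s\varphi-(\Sigma-\alpha)p\cdot\nabla\varphi
\le\partial_s\varphi+\frac{\lambda'}{\lambda}r\partial_r\varphi
\le c_0\eta\frac\varphi r .
\]
By \eqref{eq:norm} and the Cauchy--Schwarz inequality, $m\ge1/3$. In
Lemma~\ref{lem:coll}(ii), the positive term is absorbed for $|p|\ge R_0$, where
$R_0$ depends only on $K$ and $b$. Since $\varphi/r^2$ is increasing, we get
\[
\cC[\varphi]\le-c_0\int\frac\varphi{|p|}\,g\,dp+C\varphi(s,R_0).
\]
Therefore \eqref{eq:weakg} yields
\begin{equation}\label{eq:Mk}
M_k(g_{s_1})\le\int\varphi(0,|p|)g_0\,dp+C\int_0^{s_1}\eta\,\varphi(s,R_0)\,ds .
\end{equation}

For $s\ge s_1-1$, assumption (I) gives $\lambda\approx\lambda_1$,
$\eta\approx\eta_1$ and $\lambda B\approx\eta_1(s_1-s)$. These times contribute
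at most $C\int_0^\infty\eta_1(1+\eta_1u)^{-j}du\lesssim1$ to \eqref{eq:Mk}. If
$s_1\le1$, then also $\varphi(0,r)\lesssim r^k$, and we are done.

For $s\le s_1-1$ we have
$\lambda B\ge\lambda_1^{-1}\int_s^{s_1}\eta\gtrsim\lambda_1^{-1}(\eta_1+s_1-s)$.
Hence $\varphi\lesssim\lambda_1^Kr^K(\eta_1+s_1-s)^{-j}$. By (II), the initial
term and these times together contribute at most
\[
C\eta_1^{(1-\delta)k-\delta j}\big(M_K(g_0)+\eta_1^{1+1/\delta}\big).
\]
Since $\eta_1\gtrsim1$, this is bounded independently of $s_1$ if $j$ is large.
\end{proof}

\subsubsection{Estimates on the entropy production}
In this part $g$ is any nonnegative function satisfying \eqref{eq:norm}, with
$m<\infty$ and finite moments. Constants depend only on $b$ and on an upper
bound for $M_3$.

\begin{lem}\label{lem:macro}
We have $m\lesssim1+D$ and
\[
|N|+|m-\tfrac12|\lesssim\sqrt D+D,\qquad|Y|\lesssim\sqrt D,\qquad
|\cC[Z]+\tfrac16Y|\lesssim D .
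\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:coll}(i) gives
\begin{equation}\label{eq:ident}
\cC[|p|p]=\tfrac23N,\qquad\cC[|p|^2]=\tfrac12-m+\tfrac16|N|^2,\qquad
\cC[Z]=-\tfrac m3Y+\tfrac23Z(N).
\end{equation}
By Lemma~\ref{lem:coll}(iii), each of these is $O(\sqrt{mD})$. Since $|N|\le1$,
we obtain $|N|+|m-\frac12|+m|Y|\lesssim\sqrt{mD}$. Together with $m\ge1/3$, this
proves all claims but the last one. For that we write
\[
\cC[Z]+\tfrac16Y=-\tfrac13(m-\tfrac12)Y+\tfrac23Z(N)
\]
and use $|Y|+|N|\lesssim\min(1,\sqrt D)$.
\end{proof}

The main estimate is the following.

\begin{pro}\label{pro:cerc}
We have $\|\sqrt g-\sqrt J\|^2\lesssim D$.
\end{pro}

By Lemma~\ref{lem:coll}(iii), we have to show that $u=\sqrt g$ is close to an
exponential if $u\otimes u$ is close to a function of $P$. Up to a constant,
$\|\Pi(u\otimes u)\|^{1/2}$ is the $L^4(\R^{1+3})$ norm of the wave with Fourier
transform $u\,d\omega$. Thus $\|\Pi(u\otimes u)\|\le\|u\|^2$ is Foschi's sharp
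Strichartz inequality \cite{Fos}, whose stability was proved by Negro \cite{Neg}.
We give a direct proof of the form of stability that we need. It uses a
correlation estimate in the style of \cite{CCL}, and an averaging over coherent
states as in the quantum de Finetti theorem \cite{CKMR}.

Let $k\ge2$. By Lorentz invariance and homogeneity, the image of
$\omega^{\otimes k}$ under the map $(p_1,\dots,p_k)\mapsto\hp_1+\dots+\hp_k$ has
density $c_k(R^2)^{k-2}$ at $R\in\Gamma$. Let $\E_{k,R}$ be the conditional
expectation given that this sum equals $R$. Let $\Pi_k$ be the corresponding
orthogonal projection in $L^2(\omega^{\otimes k})$, so that $\Pi_2=\Pi$.

\begin{lem}\label{lem:poly}
For $\ell\ge1$ and $\xi\in\R^4$,
\[
\E_{k,R}\,(\xi\cdot\hp_1)^\ell=\gamma_{k,\ell}(\xi\cdot R)^\ell
+\sum_{1\le j\le\ell/2}c_{k,\ell,j}(\xi\cdot R)^{\ell-2j}(\xi^2R^2)^j ,
\]
where $0\le\gamma_{k,\ell}\le1/k$ and $\gamma_{2,\ell}=1/(\ell+1)$.
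\end{lem}

\begin{proof}
Let $R=(\rho,0)$. By scaling and rotation invariance, the left-hand side is
$\rho^\ell$ times a homogeneous polynomial in $\xi^0$ and $(\xi^0)^2-\xi^2$. This
gives the formula. For a future null vector $\xi$, the variable
$\xi\cdot\hp_1/(\xi\cdot R)$ takes values in $[0,1]$, and its moment of order
$\ell$ is $\gamma_{k,\ell}$. Its mean is $1/k$ by symmetry, and it is uniformly
distributed if $k=2$.
\end{proof}

We will use the following observation twice. Suppose that a bounded self-adjoint
operator preserves the spaces $\mathcal P_\ell$ of polynomials in $\hp$ of degree
at most $\ell$, and acts as a scalar on $\mathcal P_\ell/\mathcal P_{\ell-1}$.
Then it equals this scalar on $\mathcal P_\ell\ominus\mathcal P_{\ell-1}$. To
check the hypothesis, it suffices to consider the powers $(\xi\cdot\hp)^\ell$.

\begin{lem}\label{lem:extremal}
Let $u_i\ge0$, $\|u_i\|=1$ and $\|(1-\Pi)(u_i\otimes u_i)\|\to0$. Then there are
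$y_i\in\Gamma$ such that
$\big\|u_i-e^{-y_i\cdot\hp}/\|e^{-y_i\cdot\hp}\|\big\|\to0$.
\end{lem}

\begin{proof}
Let $u\geq0$ with $\|u\|=1$, and put $\delta_k=\|(1-\Pi_k)u^{\otimes k}\|$.

\emph{Step 1: We show $\delta_{k+1}\le4\delta_k$.} On
$L^2(\omega^{\otimes(k+1)})$ consider $E_1=\Pi_k\otimes1$ and
$E_2=1\otimes\Pi_k$. For fixed total momentum $P$, these are the conditional
expectations given $p_{k+1}$ and given $p_1$, respectively. The operator
\[
(\mathcal K\psi)(p)=\E_{k,P-\hp}\,\psi(p_1)
\]
is self-adjoint with respect to the law of one particle. This law has compact
support, so polynomials are dense. Since $(P-\hp)^2=P^2-2P\cdot\hp$ is affine in
$\hp$, Lemma~\ref{lem:poly} shows that $\mathcal K$ acts on
$\mathcal P_\ell/\mathcal P_{\ell-1}$ as $(-1)^\ell\gamma_{k,\ell}$. Hence
$\mathcal K$ has norm at most $1/k$ on functions of mean zero. This means
$\|E_1E_2-\Pi_{k+1}\|\le1/k$.

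For $X=u^{\otimes(k+1)}$ we have $\|X-E_1E_2X\|\le2\delta_k$. Moreover,
$E_1E_2-\Pi_{k+1}$ vanishes on the range of $\Pi_{k+1}$. Thus
$\delta_{k+1}\le2\delta_k+\delta_{k+1}/k$, which gives the claim.

\emph{Step 2: An integral formula.} For $x\in\R^4$ and $y\in\Gamma$ let
\[
\Psi_u(x,y)=\frac{y^2}\pi\Big|\int u\,e^{(ix-y)\cdot\hp}\,d\omega\Big|^2,\qquad
I_k(u)=\int_\Gamma\int_{\R^4}\Psi_u^k\,\frac{dx\,dy}{(y^2)^4}.
\]
As $\|e^{-y\cdot\hp}\|^2=\pi/y^2$, we have $0\le\Psi_u\le1$. Let $U_k$ be the
density of the $k$-fold convolution of $u\,d\omega$ in $\R^4$. Then
\[
\|\Pi_ku^{\otimes k}\|^2=\int_\Gamma\frac{U_k(R)^2}{c_k(R^2)^{k-2}}\,dR .
\]
For $k\ge4$, invariance and homogeneity show that
$\int_\Gamma e^{-2y\cdot R}(y^2)^{k-4}dy$ is a constant multiple of
$(R^2)^{2-k}$. By Plancherel's theorem in $x$, $I_k(u)$ is therefore a constant
multiple of $\|\Pi_ku^{\otimes k}\|^2$. The constant is found by taking
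$u_*=\sqrt{2J}$, whose tensor powers are fixed by $\Pi_k$. We obtain
\[
1-\delta_k^2=I_k(u)/I_k(u_*),\qquad k\geq4 .
\]

\emph{Step 3: Conclusion.} Since $I_{k+1}(u)\le I_k(u)\sup\Psi_u$ and
$I_k(u)\le I_k(u_*)$, we get
\[
\sup\Psi_u\ge(1-\delta_{k+1}^2)\,\frac{I_{k+1}(u_*)}{I_k(u_*)} .
\]
The function $\Psi_{u_*}$ is continuous with maximum one, so $I_k(u_*)^{1/k}\to1$.
By log-convexity in $k$, the quotient above tends to one as well. We now take
$u=u_i$, let $i\to\infty$ using Step 1, and then let $k\to\infty$. This gives
$\sup\Psi_{u_i}\to1$. Since $u_i\ge0$, the supremum may be taken over $x=0$. There
$\Psi_{u_i}$ is the squared scalar product of $u_i$ with the normalized
exponential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cerc}]
Let $v=\sqrt g-\sqrt J$. We have $\|v\|^2\le m+\frac12\lesssim1+D$, so it suffices
to consider small $D$.

\emph{Step 1: $\|v\|$ is small if $D$ is small.} Let $D(g_i)\to0$. Then
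$m_i\to\frac12$ and $N_i\to0$ by Lemma~\ref{lem:macro}. By
Lemmas~\ref{lem:coll}(iii) and \ref{lem:extremal}, there are
$J_i=c_ie^{-y_i\cdot\hp}$ with $\int J_i\,d\omega=m_i$ and
$\|\sqrt{g_i}-\sqrt{J_i}\|\to0$. For a small future null vector $\xi$ we have
\[
\frac1{m_i}\int e^{-\xi\cdot\hp}J_i\,d\omega=\frac1{1+2\xi\cdot y_i/y_i^2},
\qquad
\frac1{m_i}\int e^{-\xi\cdot\hp}g_i\,d\omega=1-2\xi^0+O((\xi^0)^2)+o(1).
\]
The difference of the two expressions tends to zero as $i\to\infty$. Hence
$\limsup_i|\xi\cdot y_i/y_i^2-\xi^0|\lesssim(\xi^0)^2$. Null vectors span $\R^4$
and may be taken arbitrarily small, so $y_i/y_i^2\to(1,0)$. Thus
$y_i\to(1,0)$ and $\|\sqrt{J_i}-\sqrt J\|\to0$.

\emph{Step 2: Linearization.} Define the self-adjoint contraction $\mathcal T$ on
$L^2(\omega)$ by
\[
\mathcal T(\sqrt J\psi)=2\sqrt J\int\av{\psi(p')}J_*\,d\omega_* .
\]
Since $P^2=2\hp\cdot\hp_*$ is linear in $\hp$ and $\int J\,d\omega=\frac12$,
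Lemma~\ref{lem:poly} shows that $\mathcal T=1/(\ell+1)$ on
$\sqrt J(\mathcal P_\ell\ominus\mathcal P_{\ell-1})$. These eigenvalues were found
by Denicol and Noronha \cite{DN}. The eigenspaces span $L^2(\omega)$, because $J$
has exponential moments.

Write $v=v^\parallel+v^\perp$, where $v^\parallel$ is the orthogonal projection
onto $\sqrt J\,\mathcal P_1$. Then
\[
\big\|(1-\Pi)(\sqrt J\otimes v+v\otimes\sqrt J)\big\|^2
=\|v\|^2-2(v,\mathcal Tv)+2(\sqrt J,v)^2\ge\tfrac13\|v^\perp\|^2 .
\]
As $\sqrt J\otimes\sqrt J$ is fixed by $\Pi$, Lemma~\ref{lem:coll}(iii) yields
$\|v^\perp\|\lesssim\sqrt D+\|v\|^2$.

To estimate $v^\parallel$, let $\psi\in\{1,|p|,p_1,p_2,p_3\}$. We have
\[
2(\psi\sqrt J,v)=\int\psi(g-J)\,d\omega-\int\psi v^2\,d\omega .
\]
The first integral equals $m-\frac12$, $0$ or a component of $N$, so it is
$O(\sqrt D)$. By H\"older's inequality and $v^2\le g+J$, the second is
$O(\|v\|^{3/2})$. Altogether $\|v\|\lesssim\sqrt D+\|v\|^{3/2}$. By Step 1 the last
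term can be absorbed.
\end{proof}

\subsubsection{Conclusion of proof}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
The moments are bounded by Lemma~\ref{lem:moments}. Hence Lemma~\ref{lem:macro}
and Proposition~\ref{pro:cerc} hold for almost every $s$, with uniform constants.
In particular $|\alpha|\lesssim|Y|\lesssim\sqrt D\le\epsilon\eta D+1/(\epsilon\eta)$
for every $\epsilon>0$. Inserting this in \eqref{eq:entg} proves \eqref{eq:basic}.

Assume from now on that $1/\eta$ is integrable. Then $\eta\to\infty$ by (I), and
$\eta D$, $Y$ and $\alpha$ are integrable. This gives \eqref{eq:meansq}, and $aT$
has a positive limit by \eqref{eq:temp}.

To prove \eqref{eq:conv}, let $s_1$ be large, $\eta_1=\eta(s_1)$ and
$\epsilon=\int_{s_1-1}^\infty\eta D$. There is $s_0\in[s_1-1/\eta_1,s_1]$ with
$D(g_{s_0})\lesssim\epsilon$. Take $\varphi_1\in C_c^1(\R^3)$ with
$|\varphi_1|\le|p|$, and set
\[
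\varphi(s,p)=\varphi_1(G_sp),\qquad G'=G(\Sigma-\alpha),\qquad G_{s_1}=I .
\]
For this test function the drift term in \eqref{eq:weakg} vanishes. By
Lemmas~\ref{lem:coll}(iii) and \ref{lem:macro},
$|\cC[\varphi]|\lesssim\sqrt D+D$ on $[s_0,s_1]$. Therefore
\[
\Big|\int\varphi_1g_{s_1}\,dp-\int\varphi(s_0)g_{s_0}\,dp\Big|
\lesssim\int_{s_0}^{s_1}\eta(\sqrt D+D)\lesssim\sqrt\epsilon+\epsilon .
\]
By Proposition~\ref{pro:cerc} and the bound on $M_3$, replacing $g_{s_0}$ by $J$
costs $O(\sqrt\epsilon)$. Since $G_{s_0}=I+O(1/\eta_1)$, a change of variables
gives $\int\varphi(s_0)J\,dp=\int\varphi_1J\,dp+O(1/\eta_1)$. Taking the supremum
over $\varphi_1$, we find
\[
\int|p|\,|g_{s_1}-J|\,dp\lesssim\sqrt\epsilon+\epsilon+1/\eta_1\to0
\qquad\text{as }s_1\to\infty .
\]
Both $g$ and $J$ have mass one, so no mass concentrates at $p=0$, and $g_s\to J$
in $L^1$. Interpolation with the moment bounds gives \eqref{eq:conv}.

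In particular $\int p\otimes p\,g\,dp\to4I$ and $z\to0$. It follows that
\[
\int(\Sigma-\alpha)p\cdot\nabla Z\;g\,dp=8\Sigma+o(1)|\Sigma| .
\]
Now \eqref{eq:weakg} with $\varphi=Z$ and the last estimate of
Lemma~\ref{lem:macro} give
\[
z'=-8\Sigma+o(1)|\Sigma|-\tfrac16\eta Y+O(\eta D),
\]
which is \eqref{eq:newton}.
\end{proof}

\section{Application to Bianchi I cosmologies and Bjorken flow}\label{sec:appl}
Existence was shown in Proposition~\ref{pro:exist}. It remains to check the
assumptions of Theorem~\ref{thm:model} for an arbitrary H-solution, and to
compute the asymptotics.

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
By \eqref{eq:ray} we have $\dot H\ge-3H^2$, so $\int_0^\infty H\,dt=\infty$. Let
\[
\Omega=\frac e{3H^2}=1-\frac{|\Sigma|^2}6\in(0,1].
\]
In the time $s$, equations \eqref{eq:einstein}, \eqref{eq:temp} and \eqref{eq:ray}
give
\begin{equation}\label{eq:dyn}
\frac{H'}H=\Omega-3,\qquad\Sigma'=-\Omega(\Sigma-Y),\qquad
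\frac{\Omega'}\Omega=2(1-\Omega)-\alpha,\qquad\frac{\eta'}\eta=2-\Omega+2\alpha .
\end{equation}

\emph{Step 1: The structural assumptions.} As $\Sigma$ and $Y$ are bounded, (I)
holds, and $\eta\lesssim e^{Cs}$. From $T=\Omega H^2/n$ and $H\le H_0e^{-2s}$ we
get
\[
\eta=\frac{\kappa n^3}{\Omega^2H^5}\gtrsim e^{-9s}e^{10s}=e^s .
\]
Let $x=\sqrt{1-\Omega}$. Since $\Sigma$ is trace-free,
$-\Sigma_{\min}\le\sqrt{2/3}\,|\Sigma|=2x$. Hence
\[
\frac d{ds}\log\frac\lambda{\eta\Omega}=-\Sigma_{\min}-4+3\Omega
\le2x-1-3x^2\le-\frac23 .
\]
Thus $\lambda\lesssim\eta e^{-2s/3}$. Together with
$e^s\lesssim\eta\lesssim e^{Cs}$, this proves (II), and $1/\eta$ is integrable.
Theorem~\ref{thm:model} now yields \eqref{eq:conv}, the limit of $aT$, and the
integrability of $Y$ and $\alpha$.

\emph{Step 2: Isotropization.} We integrate the equation for $\Omega$. Since
$\Omega\le1$ and $\alpha\in L^1$, the function $1-\Omega$ is integrable, and
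$\Omega$ has a positive limit. This limit must be one. The equation for $\Sigma$
then shows that $\Sigma$ is integrable. The equation for $H$ shows that $a^2H$
has a positive limit. As $\frac d{dt}a^2=2a^2H$, the first two limits in
\eqref{eq:tolman} follow.

\emph{Step 3: The shear.} Let $\beta=\exp\int_0^s\Omega$, so that $\beta/a$ has a
positive limit. Put $\chi=\beta\Omega/\eta$. By \eqref{eq:dyn},
\[
(\beta\Sigma)'=\chi\,\eta Y,\qquad\chi'=-3\alpha\chi .
\]
In particular $\chi$ is bounded and $\chi'$ is integrable. By \eqref{eq:newton},
$\eta Y=-6z'$ up to an integrable function, and $z\to0$. An integration by parts
shows that $\int_0^s\chi\,\eta Y$ converges. Hence $a\Sigma$ converges, and so does
$a^3\sigma=(a^2H)(a\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bjorken}]
Here $H=1/(3\tau)$, $\tau=\tau_0e^{3s}$ and $\Sigma=\operatorname{diag}(-1,-1,2)$.
Let $Q=\int p_3^2g\,d\omega\in[0,3]$. Then
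\[
\alpha=Y_{33}=Q-1,\qquad\eta=\frac{3\kappa n_0\tau_0}{T^2},\qquad
\frac{\eta'}\eta=2Q,\qquad\frac{\lambda'}\lambda=Q .
\]
So $\eta$ is nondecreasing and $\lambda=(\eta/\eta(0))^{1/2}$. Assumptions (I) and
(II) hold with $\delta=1/2$. Consequently all moments of $g$ are bounded, and
\eqref{eq:basic} holds.

\emph{Step 1: The gas cools.} We claim that $\eta\to\infty$. Otherwise
$\eta\approx1$ and $Q$ is integrable. Let $X=\int p_3^2g\,dp$. By the
Cauchy--Schwarz inequality, $Q^2\le X$ and $X^2\le QM_3$. By
Lemma~\ref{lem:coll}(i),
\begin{equation}\label{eq:X}
X'=-2(2-\alpha)X+\eta\Big(-\frac m3Q+\frac23N_3^2+\frac16(1-|N|^2)\Big).
\end{equation}
Thus $X'\le C$ and $\int_0^\infty X^2ds<\infty$. This forces $X\to0$, and hence
$Q\to0$.

The second identity in \eqref{eq:ident} and the bound on $M_2$ give
$\int_s^{s+1}m\lesssim1$. Moreover, $|N|$ stays away from one. Indeed, let $\nu$
be a unit vector with $\nu\cdot N=|N|$. By \eqref{eq:norm},
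\[
3=\int|p|\Big(1-\frac{\nu\cdot p}{|p|}\Big)g\,dp\le\big(2M_2(1-|N|)\big)^{1/2}.
\]
Integrating \eqref{eq:X} over $[s,s+1]$, we obtain $X(s+1)-X(s)\ge c-o(1)$ with
$c>0$. This contradicts $X\to0$.

\emph{Step 2: Thermalization.} Since $\eta\to\infty$, \eqref{eq:basic} gives
$\int_0^s|Y|=o(s)$. Hence $\log\eta=2s+o(s)$, and $1/\eta$ is integrable.
Theorem~\ref{thm:model} yields \eqref{eq:conv} and $\tau^{1/3}T\to\Theta>0$. In
particular, $\eta e^{-2s}$ has a positive limit.

\emph{Step 3: The viscous correction.} The $(3,3)$ entry of \eqref{eq:newton}
reads
\begin{equation}\label{eq:alpha}
\eta\alpha=-96-6z_{33}'+o(1)+r_{33}.
\end{equation}
We divide by $\eta$ and integrate over $[s,\infty)$. The term with $r_{33}$ is
$o(1/\eta(s))$, because $\eta$ is nondecreasing. After an integration by parts,
so is the term with $z'_{33}$. Since
$\int_s^\infty\eta^{-1}=(1+o(1))/(2\eta(s))$, equation \eqref{eq:temp} gives
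\[
\log\frac{\tau^{1/3}T}\Theta=\int_s^\infty\alpha=-\frac{48+o(1)}{\eta(s)} .
\]
This is \eqref{eq:Tbj}. Finally, $P_T-P_L=-\frac32nT\alpha$, so that
$\tau(P_T-P_L)/T^3=-\eta\alpha/(2\kappa)$. Averaging \eqref{eq:alpha} over
$[s,s+\frac13\log\vartheta]$ gives \eqref{eq:Pbj}.
\end{proof}

\end{document}
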